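\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algor}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\En}{\mathcal E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ga}{\operatorname{Gamma}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{Relaxation time and diffusion limit of the centered Gibbs sampler for hierarchical inverse problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
When the amplitude $\delta^{-1}$ of a Gaussian prior is inferred together with an unknown field, the centered Gibbs sampler slows down as the discretization level $N$ grows. Agapiou, Bardsley, Papaspiliopoulos and Stuart quantified this for linear problems through the mean and variance of a single step. We determine the convergence rate of the chain itself. For every linear problem the inverse spectral gap is asymptotic to $N/2$ times the Poincar\'e constant of the posterior of $\log\delta$, up to a bounded additive error, provided that this constant is subexponential in $N$. The same comparison holds up to a constant factor for every log-concave likelihood, and up to a logarithm, which cannot be removed, for every likelihood. For linear problems with data drawn from the model we deduce that, at every noise level, the inverse gap has the order of $N$ divided by an effective dimension. Finally, for nonlinear problems and general hyper-priors, we prove a diffusion limit and find the exact asymptotics of the mixing time, assuming that the posterior densities of $\log\delta$ converge locally uniformly.

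\section{Introduction}

Let $\bm u$ be an unknown element of a separable Hilbert space $\mathcal X$, observed through a continuous, possibly nonlinear, map $\bm{\mathcal G}$ in the hierarchical model
\begin{equation}\label{model}
\bm y=\bm{\mathcal G}(\bm u)+\bm\eta,\qquad
\bm\eta\sim\mathcal N(0,\lambda^{-1}\bm\C_1),\qquad
\bm u|\delta\sim\mathcal N(0,\delta^{-1}\bm\C_0).
\end{equation}
Here $\bm\C_0$ is trace-class, $\lambda$ is known, and $\delta$ has a prior of its own. After $\bm u$ has been replaced by a vector $u\in\R^N$, the posterior is commonly explored by drawing in turn from $u|y,\delta$ and $\delta|u$. This is the \emph{centered algorithm} (CA), in the terminology of \cite{PRS07}.

Agapiou, Bardsley, Papaspiliopoulos and Stuart \cite[Theorem 3.4]{ABPS} proved that, for linear problems with a gamma hyper-prior, one step of the $\delta$-chain has mean and variance of order $1/N$; see also \cite{Ag13}. This local statement does not by itself give a rate of convergence. It led them to four predictions: that the chain, accelerated by $N/2$, approximates a diffusion; that the Monte Carlo error after $k$ iterations is of order $\sqrt{N/k}$; that the slowing down depends neither on linearity nor on the hyper-prior; and that it disappears if $\lambda$ grows suitably with $N$.

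The closest later result that we know of is due to Wang, Jiang, Liu and Li \cite[Proposition 6]{WJLL}. For a conjugate hyper-prior and a fixed number of data-informed directions, they bound the spectral gap of random-scan centered samplers from above by $O(1/N)$. Fox and Norton \cite{FN16} compare the Gibbs sampler with marginal sampling in linear problems. Kamatani \cite{Kam} obtains a large-sample diffusion limit for a slowly mixing data augmentation chain in a mixture model. Ascolani and Zanella \cite{AZ} prove dimension-free mixing for hierarchical models in the opposite regime, where the data identify the hyper-parameters.

In this paper we prove precise versions of the four predictions. Theorem \ref{thm:gap} gives non-asymptotic upper and lower bounds on the spectral gap, which in the linear case match to leading order. Theorem \ref{thm:noise} evaluates them at all noise levels. Theorem \ref{thm:diff} gives the diffusion limit, the mixing time and the Monte Carlo variance.

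Our starting point is that, for a gamma hyper-prior, $\log\delta$ is a posteriori a sum $X+Z$ of a function $X$ of $u$ and an independent log-gamma variable $Z$. By \cite{LWK}, the spectral gap is determined by the maximal correlation of $X$ and $X+Z$. For Gaussian $Z$, Klartag and Ordentlich \cite[Theorem 1.1]{KO} bound this correlation in terms of the Poincar\'e constant of $X$, with a converse for log-concave $X$; see also \cite{CCSW}. Our bounds use the Poincar\'e constant of the sum, and need no log-concavity of $X$. The diffusion limit is proved through Mosco convergence of Dirichlet forms, a method applied to random walk Metropolis in \cite{ZBK}.

\subsection{Modelling and the linear case}

Let $x\in\R^N$ be the coordinate vector of $\C_0^{-1/2}u$ in an orthonormal basis, so that $x|\delta\sim\mathcal N(0,\delta^{-1}\mathrm{Id})$. Put $\theta=\log\delta$, and let $\theta$ have a positive continuous prior density $p$ on $\R$. The data enter through a measurable likelihood $L_N:\R^N\to[0,\infty)$. The posterior density of $(\theta,x)$ is proportional to
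\begin{equation}\label{joint}
p(\theta)\,\delta^{N/2}e^{-\delta|x|^2/2}L_N(x),
\end{equation}
which we always assume to have a finite positive integral. We write $\pi_N=e^{-V_N}$ for the marginal posterior density of $\theta$.

We call the problem \emph{linear} if $y|u\sim\mathcal N(Ku,\lambda^{-1}\C_1)$ for a matrix $K$; the dimension of $y$ is arbitrary. Let $s_1,\dots,s_N$ be the eigenvalues of $\lambda\C_0^{1/2}K^*\C_1^{-1}K\C_0^{1/2}$. A singular value decomposition brings the likelihood to the form
$L_N(x)\propto\exp(-\frac12\sum_j(\sqrt{s_j}x_j-z_j)^2)$, where for $s_j>0$ the $z_j$ are orthonormal coordinates of $\lambda^{1/2}\C_1^{-1/2}y$. Define
\[
w_j=\frac{s_j}{\delta+s_j},\qquad q_j=1-w_j,\qquad d_N(\theta)=\sum_{j=1}^Nw_j^2 .
\]
The number $d_N(\theta)$ is an \emph{effective dimension}: it counts the directions in which the data outweigh the prior. For $\delta\sim\Ga(\alpha_0,\beta_0)$ we have $\pi_N\propto\delta^{\alpha_0}e^{-\beta_0\delta}\prod_jq_j^{1/2}e^{-z_j^2q_j/2}$. Since $q_j'=q_jw_j$,
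\begin{equation}\label{Vlin}
V_N'(\theta)=\beta_0\delta-\alpha_0+\frac12\sum_{j=1}^Nw_j(z_j^2q_j-1).
\end{equation}

\subsection{Notation}

We set $\nu=N/2$. The letter $c$ denotes positive constants which may change from line to line; $a\lesssim b$ means $a\le cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Unless stated otherwise, the data are fixed, expectations refer to the posterior, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ to $L^2(\pi_N)$. The \emph{Poincar\'e constant} $\kappa(\pi)\in(0,\infty]$ of a density $\pi$ is the least constant such that $\Var_\pi g\le\kappa(\pi)\int g'^2\pi$ for all locally absolutely continuous $g\in L^2(\pi)$. We put $\kappa_N=\kappa(\pi_N)$.

\subsection{Paper structure}

Section \ref{sec:alg} defines the algorithm and the quantities that measure its efficiency. The results are stated in section \ref{sec:th} and applied in section \ref{sec:ex}. Section \ref{sec:con} records what remains open, and all longer proofs are in the Appendix.

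\section{Sampling algorithm}\label{sec:alg}

\begin{algor}[CA]
Choose $\theta^{(0)}$. For $k=0,1,\dots$, draw $x^{(k)}$ from the law of $x|\theta^{(k)}$ under \eqref{joint}, and then $\theta^{(k+1)}$ from the law of $\theta|x^{(k)}$.
\end{algor}

The $\theta$-chain has transition operator $P_Nf=\E[\E[f(\theta)|x]\,|\theta]$. It is self-adjoint on $L^2(\pi_N)$ with spectrum in $[0,1]$, \cite{LWK}. Its Dirichlet form and its \emph{relaxation time}, the inverse of the spectral gap, are
\[
\En_N(f)=\langle f,(1-P_N)f\rangle=\E\Var(f(\theta)|x),\qquad
T_N=\sup_f\frac{\Var_{\pi_N}f}{\En_N(f)} .
\]
The \emph{mixing time} $t_N(\theta_0,\eps)$ is the first $k$ with $\|P_N^k(\theta_0,\cdot)-\pi_N\|_{\TV}\le\eps$. In stationarity, the average of $f$ over $k$ iterations has variance asymptotic to $\sigma_N^2(f)/k$, where
\[
\sigma_N^2(f)=\langle\bar f,(1+P_N)(1-P_N)^{-1}\bar f\rangle\in[0,\infty],\qquad \bar f=f-\textstyle\int f\pi_N .
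\]
Thus $\sigma_N(f)$ plays the role of the constant $C(N)$ in \cite{ABPS}.

\section{Theory}\label{sec:th}

\subsection{Assumptions}

We use two assumptions, separately. The first is conjugacy.

\begin{assumption}\label{ass:gam}
The hyper-prior is $\delta\sim\Ga(\alpha_0,\beta_0)$ with $\alpha_0,\beta_0>0$, and $n:=\alpha_0+N/2\ge2$.
\end{assumption}

The second says that inference about $\delta$ stabilizes under refinement. It allows any $p$ as above and prescribes no form for $L_N$.

\begin{assumption}\label{ass:con}
As $N\to\infty$, $\pi_N$ converges locally uniformly to a strictly positive probability density $\pi$.
\end{assumption}

\subsection{Main results}

The analysis rests on the following exact relations, which involve the Fisher information
$I_N(\theta)=\Var(\delta|x|^2/2\mid\theta)$ of the family of laws $x|\theta$.

\begin{lemma}\label{lem:key}
For every likelihood, $V_N$ is as smooth as $p$, and the following hold.
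\begin{enumerate}
\item[i)] For $f\in L^2(\pi_N)$ the function $P_Nf$ is smooth, and
\begin{equation}\label{grad}
\int\frac{|(P_Nf)'|^2}{I_N}\,\pi_N\le\langle f,(P_N-P_N^2)f\rangle\le\En_N(f).
\end{equation}
If $f$ is bounded and nondecreasing, so is $P_Nf$.
\item[ii)] For $s>0$,
\begin{equation}\label{mgf}
\E\big[e^{(1-s)\delta|x|^2/2}\,\big|\,\theta\big]
=s^{-\nu}\,\frac{(\pi_N/p)(\theta+\log s)}{(\pi_N/p)(\theta)} .
\end{equation}
\item[iii)] Under Assumption \ref{ass:gam}, $G=\delta(\beta_0+|x|^2/2)$ has the $\Ga(n,1)$ law and is independent of $x$. Moreover $n\kappa_N\ge1$, and $M(\theta)=\E[G|\theta]$ satisfies
\begin{equation}\label{MI}
M=n+V_N',\qquad I_N=n+V_N'-V_N'' .
\end{equation}
\end{enumerate}
\end{lemma}

Our first theorem reduces the spectral gap to the one-dimensional quantity $\kappa_N$. It places no condition on the operators, the noise level or the data.

\begin{theorem}\label{thm:gap}
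Let Assumption \ref{ass:gam} hold and put $\ell_N=\log(2n\kappa_N)$. For every likelihood,
\begin{equation}\label{lower}
T_N\ge(n-1)\kappa_N .
\end{equation}
Conversely, with an absolute constant $c$:
\begin{enumerate}
\item[i)] if the problem is linear, then
\[
T_N\le2+n\kappa_N\Big(1+c\,(\ell_N/n)^{1/3}\Big);
\]
\item[ii)] if $L_N$ is log-concave, then $T_N\le1+2n\kappa_N+4\sqrt{\kappa_N}\le7n\kappa_N$;
\item[iii)] for every likelihood, $T_N\le c\,n\kappa_N\min\{n,\ell_N\}$.
\end{enumerate}
The last bound is sharp: for every $N,\alpha_0,\beta_0$ as above and every $H\in[1,n]$, there is a bounded likelihood with $\ell_N\le cH$ and $T_N\ge c^{-1}Hn\kappa_N$.
\end{theorem}

For linear problems, \eqref{lower} and i) give
\[
T_N=(1+o(1))\,\frac N2\,\kappa_N+O(1)\qquad\text{whenever }\log(1+\kappa_N)=o(N).
\]
We next determine the order of $T_N$ for typical data, uniformly over all linear problems.

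\begin{theorem}\label{thm:noise}
Consider a linear problem under Assumption \ref{ass:gam}, with $y$ drawn from the model at a value $\delta^\dagger=e^{\theta^\dagger}$. For each $\eps>0$ there is a constant $c$, depending only on $\eps$, $\alpha_0$ and $\beta_0\delta^\dagger$, such that with probability at least $1-\eps$
\[
\frac1c\,\frac{N}{1+d_N(\theta^\dagger)}\le T_N\le c\,\frac{N}{1+d_N(\theta^\dagger)} .
\]
\end{theorem}

We now drop conjugacy. Under Assumption \ref{ass:con}, let $\Theta$ be the diffusion on $\R$ with generator $\pi^{-1}(\pi f')'$, that is, with Dirichlet form $\int f'^2\pi$ on $L^2(\pi)$. Its scale density $1/\pi$ is not integrable at either end, so $\Theta$ is recurrent. Its transition kernel $Q_t$ has a positive jointly continuous density, \cite[Section 4.11]{IM}. If $\pi=e^{-V}$ is smooth, then $d\Theta=-V'(\Theta)dt+\sqrt2\,dW$.

\begin{theorem}\label{thm:diff}
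Let Assumption \ref{ass:con} hold, and start CA and $\Theta$ at any $\theta_0\in\R$. As $N\to\infty$:
\begin{enumerate}
\item[i)] the process $(\theta^{(\lfloor Nt/2\rfloor)})_{t\ge0}$ converges in law to $\Theta$ in the Skorokhod topology, and its finite-dimensional distributions converge in total variation;
\item[ii)] for $\eps\in(0,1)$ we have $t_N(\theta_0,\eps)\sim Nt_\eps/2$, where $t_\eps\in(0,\infty)$ is the unique solution of $\|Q_t(\theta_0,\cdot)-\pi\|_{\TV}=\eps$;
\item[iii)] for bounded measurable $f$, with $F(\theta)=\int_{-\infty}^\theta(f-\int f\pi)\,\pi$,
\[
\liminf_{N\to\infty}\frac{\sigma_N^2(f)}N\ge\int\frac{F^2}{\pi}.
\]
If $T_N=O(N)$, then the right hand side is finite and $\sigma_N^2(f)/N$ converges to it.
\end{enumerate}
\end{theorem}

\begin{remark}
The discrete level conditions \cite[Assumptions 3.2]{ABPS} amount to $\sup_N\sum_js_j(1+z_j^2)<\infty$. By \eqref{Vlin} they make $V_N'$ locally bounded, uniformly in $N$. A fixed test function in Lemma \ref{lem:dual} then gives $\kappa_N\gtrsim1$, so these conditions alone imply $T_N\gtrsim N$.

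The function $f_N$ in \cite[Theorem 3.4]{ABPS} satisfies $\delta f_N=\alpha_0+V_N'$. If it converges to $f$ and the laws $\pi_N$ are tight, then Assumption \ref{ass:con} holds. In that case $\delta=e^\Theta$ solves $d\delta=(\alpha_0+1-f\delta)\delta\,dt+\sqrt2\,\delta\,dW$, which is the equation proposed in \cite{ABPS}.
\end{remark}

\section{Examples satisfying our assumptions}\label{sec:ex}

\subsection{Diagonal linear problems at a fixed noise level}

Take a simultaneously diagonalizable problem, discretized by spectral truncation, so that $s_j$ and $z_j$ do not depend on $N$. Suppose that for some $\gamma>1$
\begin{equation}\label{decay}
0<s_j\le c\,(i/j)^\gamma s_i\qquad(i\le j).
\end{equation}
Suppose also that the data are generated by a fixed $\bm u^\dagger$ with $\bm\C_1^{-1/2}\bm K\bm u^\dagger\in\mathcal X$. This includes the mildly and the severely ill-posed families of \cite[Sections 4.1 and 4.2]{ABPS}, which are those for which the discrete level conditions are verified there.

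\begin{proposition}\label{prop:diag}
In this setting, with a gamma hyper-prior, almost surely Assumption \ref{ass:con} holds and $\kappa_N\to\kappa(\pi)<\infty$. Consequently, almost surely,
\[
\frac{T_N}{N}\to\frac{\kappa(\pi)}2,\qquad
\frac{\sigma_N^2(f)}N\to\int\frac{F^2}\pi\quad\text{for all bounded measurable }f .
\]
\end{proposition}

\subsection{Linear problems with small noise}

Let $s_j\asymp\lambda j^{-\gamma}$ with $\gamma>1$ and $\lambda\ge1$, as in the mildly ill-posed family. Then $1+d_N(\theta^\dagger)\asymp\min\{N,\lambda^{1/\gamma}\}$. For data drawn from the model, Theorem \ref{thm:noise} gives
\[
T_N\asymp\max\{1,N\lambda^{-1/\gamma}\}
\]
in probability, uniformly in $N$ and $\lambda$. Hence the relaxation time stays bounded in probability if and only if $\lambda\gtrsim N^\gamma$. This identifies the relation between $\lambda$ and $N$ anticipated in \cite[Section 6]{ABPS}.

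\subsection{Nonlinear problems with finitely many observations}

Let $\bm{\mathcal G}$ in \eqref{model} be any continuous map into a finite-dimensional space, and let $y$ and $p$ be arbitrary. Discretize the prior by linear maps $E_N:\R^N\to\mathcal X$ such that $E_N\xi$, with $\xi$ standard normal, converges in law to $\mathcal N(0,\bm\C_0)$. Discretize $\bm{\mathcal G}$ by measurable maps with $\mathcal G_N(u_N)\to\bm{\mathcal G}(\bm u)$ whenever $u_N\to\bm u$. The marginal likelihood is
\[
\mathcal Z_N(\theta)=\E^\xi\exp\Big(-\frac\lambda2\big|\C_1^{-1/2}\big(y-\mathcal G_N(e^{-\theta/2}E_N\xi)\big)\big|^2\Big)\in(0,1].
\]
By the extended continuous mapping theorem, $\mathcal Z_N(\theta_N)\to\mathcal Z(\theta)>0$ whenever $\theta_N\to\theta$, where $\mathcal Z$ is the continuum marginal likelihood. So the convergence is locally uniform, and $\int p\mathcal Z_N\to\int p\mathcal Z$ by dominated convergence. Thus Theorem \ref{thm:diff} applies, with no growth or Lipschitz condition on $\bm{\mathcal G}$.

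If the hyper-prior is gamma and the $\mathcal G_N$ are uniformly bounded, then also $T_N\asymp N$. Indeed, $\Var_{\pi_N}f$ and $\En_N(f)$ are infima of integrals of squares against the posterior. They therefore change by bounded factors when $L_N$ is replaced by $1$. In that case $\kappa_N=\kappa(p)$, which is finite by \eqref{muck}, and Theorem \ref{thm:gap} applies.

\section{Conclusions}\label{sec:con}

The cost of CA is governed by the one-dimensional posterior of $\log\delta$, and the dimension enters through the factor $N/2$. Some questions are left open. We have not shown that the exponent $1/3$ in Theorem \ref{thm:gap} is optimal. For a fixed truth and vanishing noise, Theorem \ref{thm:gap} still applies, but we have not evaluated $\kappa_N$. For unbounded nonlinear forward maps, $\kappa_N$ depends on tails which Assumption \ref{ass:con} does not control. In that generality we obtain the exact mixing time but only a lower bound on $\sigma_N^2(f)$. Finally, we do not address the non-centered algorithm of \cite{ABPS}.

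\section{Appendix}

We omit the subscript $N$ when it is fixed. Two classical tools are collected in subsection \ref{ss:tech}.

\subsection{Proof of Theorem \ref{thm:gap}}

By Lemma \ref{lem:key}(iii), $\theta=X+Z$, where $X=-\log(\beta_0+|x|^2/2)$ and $Z=\log G$ is independent of $x$, with density $\varphi(z)\propto\exp(nz-e^z)$. Hence
\[
\En(f)=\E\big(f(X+Z)-h(X)\big)^2,\qquad h(X)=\E[f(X+Z)|X].
\]

\paragraph{The lower bound.}
Let $\mathcal Q_U$ be the form \eqref{Q} for the potential $U(z)=e^z-nz$. As $U'+1-U''=1-n$, integration by parts gives
\[
\mathcal Q_U(\psi)-(n-1)\int\psi^2=\int\Big(\psi'+\frac{U'+2}2\psi\Big)^2\ge0 .
\]
By Lemma \ref{lem:dual}, $\kappa(\varphi)\le1/(n-1)$. Applying this conditionally on $X$ gives $\Var f\le T\En(f)\le\frac T{n-1}\int f'^2\pi$, which is \eqref{lower}. From now on we may assume $\kappa<\infty$.

\paragraph{A reduction for i) and ii).}
Write $\mathcal Q=\mathcal Q_V(\psi)$. We claim that
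\begin{equation}\label{red}
\int I\psi^2\le A\mathcal Q\ \text{ for all }\psi\in C_c^1
\quad\Longrightarrow\quad T\le1+A .
\end{equation}
Indeed, Lemma \ref{lem:dual} with weight $I$, combined with \eqref{grad}, gives $P^2\le A(P-P^2)$ on mean-zero functions. Every spectral value $\rho$ on that subspace therefore satisfies $\rho\le A/(1+A)$.

Lemma \ref{lem:dual} with weight $1$ and the Cauchy--Schwarz inequality also give
\begin{equation}\label{two}
\int\psi^2\le\kappa\mathcal Q,\qquad
\int V'\psi^2=-2\int\psi\Big(\psi'-\frac{V'}2\psi\Big)\le2\sqrt\kappa\,\mathcal Q .
\end{equation}

\paragraph{Proof of ii).}
The law of $x|\theta$ is $\delta$-strongly log-concave, so the Brascamp--Lieb inequality \cite{BL} gives $\Var(g(x)|\theta)\le\delta^{-1}\E[|\nabla g|^2|\theta]$. With $g=\delta|x|^2/2$ we find $I\le2M=2n+2V'$. Now apply \eqref{two} and \eqref{red}, and recall that $n\kappa\ge1$.

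\paragraph{Proof of i).}
By \eqref{Vlin}, $M=\beta_0\delta+\frac12\sum_j(q_j+z_j^2q_jw_j)$. We have $q'=qw$, $(qw)'=qw(1-2q)$ and $(qw)''=qw(1-6qw)$. Term by term, it follows that
\begin{equation}\label{self}
|V''|=|M'|\le M,\qquad |V'''|=|M''|\le M .
\end{equation}
We use this to show that strong concavity of $V$ near a critical point would create a barrier too high for the given $\kappa$. Precisely, for a large absolute constant $c_1$ and $B=c_1n^{2/3}\ell^{1/3}$, we claim that
\begin{equation}\label{curv}
-V''\le B+V'^2/6\quad\text{on }\R .
\end{equation}
Suppose this fails at $\theta_1$, and put $a=-V''(\theta_1)$ and $v=|V'(\theta_1)|$. Then $v^2<6a$ and
\[
a\le M(\theta_1)\le n+v\le n+3+v^2/12\le n+3+a/2 .
\]
Since $n\ge2$, we get $a\le5n$, then $v\le4n$ and $M(\theta_1)\le5n$. By \eqref{self}, $|V'''|\le14n$ within distance $1$ of $\theta_1$. Thus $|V''+a|\le a/2$ within distance $a/(28n)$.

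Set $t=\sqrt a(\theta-\theta_1)$, $\widetilde V(t)=V(\theta)-V(\theta_1)$ and $R=a^{3/2}/(28n)$. Then $|\widetilde V'(0)|\le\sqrt6$ and $-\frac32\le\widetilde V''\le-\frac12$ on $[-R,R]$. Also $R^2\ge c_1^3\ell/784$, which is large because $\ell\ge\log2$. Consequently $\widetilde V\ge-4$ on $[-1,1]$, and $\widetilde V\le-R^2/8$ for $R-1\le|t|\le R$.

In Lemma \ref{lem:dual} take $F=1$ for $|t|\le R-1$ and $F=0$ for $|t|\ge R$, with $|dF/dt|\le2$. This gives $\kappa\gtrsim e^{R^2/8}/a$. Therefore
\[
\exp(c_1^3\ell/6272)\lesssim a\kappa\le5n\kappa\lesssim e^\ell
\]
with absolute implied constants, which is false for large $c_1$. This proves \eqref{curv}.

Let $S=-\int V''\psi^2$. By \eqref{Q}, $\int V'^2\psi^2\le4\mathcal Q+2S$. Then \eqref{curv} and \eqref{two} give $S\le B\kappa\mathcal Q+\frac23\mathcal Q+\frac13S$, that is, $S\le(1+\frac32B\kappa)\mathcal Q$. By \eqref{MI} and \eqref{two},
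\[
\int I\psi^2\le\Big(n\kappa+2\sqrt\kappa+1+\tfrac32B\kappa\Big)\mathcal Q .
\]
Since $\sqrt\kappa\le\sqrt n\,\kappa$, part i) follows from \eqref{red}.

\paragraph{Proof of iii).}
For bounded continuous $f$ and $\eta>0$, define
\[
g(\theta)=\frac1\eta\int_0^\eta f(\theta-s)\,ds,\qquad
\Delta(\theta)=f(\theta)-f(\theta-\eta)=\eta g'(\theta).
\]
First take $\eta=1/n$. For $0\le s\le\eta$ we have $\varphi(z+s)\le e\varphi(z)$, so $\E(f(\theta-s)-h(X))^2\le e\En(f)$. Hence $\|f-g\|$ and $\|\Delta\|$ are at most $3\En(f)^{1/2}$. The Poincar\'e inequality for $g$ yields $T\le9(1+n\sqrt\kappa)^2\le36n^2\kappa$.

It remains to prove $T\lesssim n\kappa\ell$. Let $A=c_2\sqrt{n\ell}\ge\sqrt n$, with $c_2$ a large absolute constant. By the previous bound we may assume $A\le n$. Take $\eta=1/A$ and $\Omega=\{|G-n|\le A\}$. Chernoff's bound gives $\PP(\Omega^c)\le2e^{-c_2^2\ell/4}$. On $\Omega$, for $|s|\le\eta$,
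\[
|(\log\varphi)'(Z+s)|=|n-Ge^s|\le A+4n/A\le5A .
\]
Thus $\varphi(Z)\le e^5\varphi(Z\pm\eta)$ on $\Omega$, and a change of variables gives
\begin{equation}\label{shift}
\E\big[(f(\theta\pm\eta)-h(X))^2;\Omega\big]\le e^5\En(f).
\end{equation}

Let $\theta_*$ be the median of $\pi$. Suppose first that $f$ is nondecreasing and vanishes on $(-\infty,\theta_*]$. Then $0\le f-g\le\Delta\le f$. On $\Omega$ we use \eqref{shift}. On $\Omega^c$, which is independent of $X$, we use $\Delta^2\le2(f-h)^2+2h^2$. This gives
\[
\|\Delta\|^2\le c\En(f)+2\PP(\Omega^c)\|f\|^2 .
\]
As $g$ vanishes on a set of probability $1/2$, we have $\|g\|^2\le2\Var g\le2\kappa A^2\|\Delta\|^2$. Since $\kappa A^2\ge1$, it follows that $\|f\|^2\le6\kappa A^2\|\Delta\|^2$. For large $c_2$,
\[
12\kappa A^2\PP(\Omega^c)\le12c_2^2\ell e^{\ell-c_2^2\ell/4}\le\tfrac12,
\]
and therefore $\|f\|^2\le\tau\En(f)$ with $\tau=cn\kappa\ell>1$. Shifting in the other direction proves the same for nonincreasing $f$ which vanish on $[\theta_*,\infty)$.

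For any bounded continuous nondecreasing $f$, subtract $f(\theta_*)$ and use $\En(f_+)+\En(f_-)\le\En(f)$ to obtain $\Var f\le\tau\En(f)$. Let such an $f$ have mean zero and spectral measure $\mu$. By Lemma \ref{lem:key}(i) the inequality applies to every $P^kf$, so
\[
\int_0^1\rho^{2k}\big(1-\tau(1-\rho)\big)\,\mu(d\rho)\le0\qquad\text{for all }k .
\]
Letting $k\to\infty$ shows that $\mu$ is supported in $[0,1-1/\tau]$. These functions span a dense subspace of the mean-zero functions, so $T\le\tau$.

\paragraph{Sharpness of iii).}
The variable $Z_0=Z-\log n$ has density $\varphi_0=\varphi_0(0)e^{-U_0}$, where $U_0(t)=n(e^t-1-t)$ and $\varphi_0(0)\asymp\sqrt n$. Let $t_-<0<t_+$ solve $U_0=H$. Since $H\le n$, we have $|t_\pm|\asymp\sqrt{H/n}$ and $|U_0'(t_\pm)|\asymp\sqrt{nH}$. Consider $\theta=X_0+Z_0$, with $X_0$ uniform on $\{-t_+,-t_-\}$.

The function $f=1_{\{\theta>0\}}$ has variance $\gtrsim1$ and equals $1_{\{X_0=-t_-\}}$ when $t_-<Z_0<t_+$. By convexity of $U_0$,
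\[
\En(f)\le\sum_\pm\frac{\varphi_0(t_\pm)}{|U_0'(t_\pm)|}\lesssim\frac{e^{-H}}{\sqrt H},
\qquad\text{so}\qquad T\gtrsim\sqrt He^H .
\]
By log-concavity, $\pi(\theta)$ is within a factor $2$ of $\varphi_0(\theta+t_-)$ for $\theta>0$, and of $\varphi_0(\theta+t_+)$ for $\theta<0$. Convexity gives $U_0(t)-U_0(s)\ge U_0(t-s)$ for $s$ between $0$ and $t$, and $U_0(t)\le Ht/t_\pm$ for $t$ between $0$ and $t_\pm$. Hence \eqref{muck}, with $\theta_*=0$, yields
\[
\kappa\lesssim\int_{t_-}^{t_+}\frac{dt}{\varphi_0(t)}+\int_\R|t|e^{-U_0(t)}dt
\lesssim\frac{e^H}{n\sqrt H}.
\]
These are the required estimates.

To realize them with a likelihood, add to $X_0$ an independent uniform variable on a sufficiently short interval. The estimates persist, because Poincar\'e constants are subadditive under convolution. After a translation, $X=X_0-\log n$ has a bounded density with compact support in $(-\infty,-\log\beta_0)$. The posterior density of $x$ is proportional to $L_N(x)(\beta_0+|x|^2/2)^{-n}$, so this law of $X$ arises from a bounded radial $L_N$. \qed

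\subsection{Proof of Theorem \ref{thm:noise}}

Put $h=1+d$ and $\sigma=h(\theta^\dagger)^{-1/2}\le1$. The function $h$ is nonincreasing and $|h'|\le2h$. By \eqref{lower} and Theorem \ref{thm:gap}(ii), it suffices to prove $\kappa\asymp\sigma^2$.

Write $\rho=\theta-\theta^\dagger$ and $r=e^\rho$. Under the model, $z_j^2=(1+s_j/\delta^\dagger)\zeta_j^2$ with independent standard normal $\zeta_j$. Hence $z_j^2q_j=\zeta_j^2(1+(r-1)w_j)$, and \eqref{Vlin} becomes
\begin{equation}\label{score}
2V'=-2\alpha_0+2\beta_0\delta^\dagger r+(r-1)D+Y,\qquad
D=\sum_j\zeta_j^2w_j^2,\quad Y=\sum_j(\zeta_j^2-1)w_j .
\end{equation}

\paragraph{The fluctuations.}
In this paragraph expectations are over the data. Let $\Xi=|Y|+|D-d|$, and arrange the nonzero $s_j$ in decreasing order. For $\theta\ge\theta_1$, the ratios $w_j(\theta)/w_j(\theta_1)$ lie in $[0,1]$ and are nonincreasing in $j$. Summation by parts gives, for $i=1,2$,
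\[
\sup_{\theta\ge\theta_1}\Big|\sum_j(\zeta_j^2-1)w_j(\theta)^i\Big|
\le\max_k\Big|\sum_{j\le k}(\zeta_j^2-1)w_j(\theta_1)^i\Big| .
\]
By Doob's inequality and monotone convergence, $\E\sup_{\{h\le a\}}\Xi^2\le32a$ for every $a$. Apply this, for $k\ge0$, to the sets $\{2^k\le h\le2^{k+1}\}$, $\{2^k\le\sigma^2h\le2^{k+1}\}$ and $\{k\le\rho\le k+1\}$, and sum the resulting geometric series. We obtain a random $\Lambda\ge1$, with $\E\Lambda^2$ bounded by an absolute constant, such that
\begin{equation}\label{peel}
\Xi\le\Lambda h^{3/4}\ \text{ on }\R,\qquad
\Xi\le\Lambda\sigma^{1/2}h^{3/4}\ \text{ for }\rho\le0,\qquad
\Xi\le\Lambda h^{1/2}r^{1/4}\ \text{ for }\rho\ge0 .
\end{equation}
With probability $1-\eps$ these hold with a deterministic $\Lambda=\Lambda(\eps)$. We work on this event, and let constants depend on $\Lambda$, $\alpha_0$ and $\beta_0\delta^\dagger$. The first bound and $D\ge0$ imply $1+D\asymp h$.

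\paragraph{The shape of $V$.}
Let $A\ge1$ be a large constant. We divide $\R$ into four intervals.

a) If $|\rho|\le A\sigma$, then $h\asymp\sigma^{-2}$, $|r-1|\lesssim\sigma$ and $|Y|\lesssim1/\sigma$. So $|V'|\lesssim1/\sigma$, with a constant depending on $A$.

b) If $\rho\ge A\sigma$, then \eqref{score} and \eqref{peel} give
$2V'\ge c^{-1}(r-1)h-ch^{1/2}r^{1/4}$, with $c$ independent of $A$. Since $h^{1/2}\ge\max\{1,1/(r\sigma)\}$,
\[
(r-1)h^{1/2}r^{-1/4}\ge\max\{(r-1)r^{-1/4},Ar^{-5/4}\}.
\]
This tends to infinity with $A$, uniformly in $r$. So $V'\gtrsim(r-1)h$ for large $A$. Treating $r\le2$ and $r\ge2$ separately shows that $(r-1)h\ge1/(4\sigma)$.

c) If $\rho\le-A\sigma$ and $h\ge A^2$, put $b=\min\{A\sigma,1\}$. For large $A$ we have $D\ge h/2$. Also $1-r\ge b/2$. Using $h\ge\sigma^{-2}$, we have $|Y|\le\Lambda A^{-1/2}hb$ and $hb\ge A/\sigma$. Thus $2V'\le2\beta_0\delta^\dagger-hb/8\le-1/\sigma$ for large $A$.

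d) The remaining interval $\{\rho\le-A\sigma,\ h<A^2\}$ is empty unless $\sigma>1/A$. On it, $Y$ and $D$ are bounded. As $Y'=D-d-Y$,
\[
(2V+Y)'=-2\alpha_0+2\beta_0\delta^\dagger r+rD-d\le-2\alpha_0+ce^\rho .
\]
So $V(t)-V(s)\ge\alpha_0(s-t)-c$ for $t<s$ in this interval.

Together these show that $V(t)-V(s)\ge|t-s|/(c\sigma)-c$ whenever $s$ lies between $\theta^\dagger$ and $t$. Then \eqref{muck} gives $\kappa\lesssim\sigma^2$. By a), $V$ has bounded oscillation on $\{|\rho|\le\sigma\}$. A bump function on this interval in Lemma \ref{lem:dual} gives $\kappa\gtrsim\sigma^2$. \qed

\subsection{Proof of Theorem \ref{thm:diff}}

Let $W_N=(\delta|x|^2/2-\nu)/\sqrt\nu$. Take $s=1-t/\sqrt\nu$ in \eqref{mgf}. Assumption \ref{ass:con} shows that, for each $t\in\R$, $\E[e^{tW_N}|\theta]\to e^{t^2/2}$ locally uniformly in $\theta$. Hence, given $\theta$, $W_N$ converges to a standard normal variable together with all its moments. In particular,
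\begin{equation}\label{Ilim}
I_N/\nu\to1\quad\text{locally uniformly.}
\end{equation}

\paragraph{Convergence of the forms.}
Identify $L^2(\pi_N)$ and $L^2(\pi)$ with $L^2(\R)$ through multiplication by $\sqrt{\pi_N}$ and $\sqrt\pi$. Note that $\sqrt{\pi_N}\to\sqrt\pi$ in $L^2(\R)$, by Scheff\'e's lemma. Let $\mathcal A_N=\nu(1-P_N)$, and let $\mathcal A$ be the self-adjoint operator of the closed form $\En_\infty(f)=\int f'^2\pi$. By cut-off and mollification, $C_c^1$ is a core for this form.

Mosco's theorem \cite[Theorem 2.4.1 and Corollary 2.6.1]{Mos} states that $e^{-t\mathcal A_N}\to e^{-t\mathcal A}$ strongly under the following conditions:
\begin{itemize}
\item[(M1)] $\liminf\nu\En_N(f_N)\ge\En_\infty(f)$ whenever $f_N\to f$ weakly;
\item[(M2)] every $f$ is the strong limit of some $f_N$ with $\limsup\nu\En_N(f_N)\le\En_\infty(f)$.
\end{itemize}

For (M1), pass to a subsequence along which $\nu\En_N(f_N)$ converges to its lower limit, assumed finite. Put $g_N=P_Nf_N$. Then $\|f_N-g_N\|^2\le\En_N(f_N)\to0$, so $g_N\to f$ weakly in $L^2(J)$ for each compact interval $J$. By \eqref{grad} and \eqref{Ilim}, $\int_Jg_N'^2\pi\le(1+o(1))\nu\En_N(f_N)$. Weak lower semicontinuity, followed by $J\uparrow\R$, gives (M1).

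For (M2), by a diagonal argument it suffices to take $f_N=f\in C_c^1$. Put $\hat\theta=\log(N/|x|^2)$, so that $\theta-\hat\theta=\log(1+W_N/\sqrt\nu)$. As $\hat\theta$ is a function of $x$,
\[
\nu\En_N(f)\le\nu\,\E\big(f(\theta)-f(\hat\theta)\big)^2 .
\]
Let $J$ be a compact interval containing the $1$-neighbourhood of $\operatorname{supp}f$. We have $\nu(f(\theta)-f(\hat\theta))^2\le cW_N^2$. So the conditional expectation of this quantity given $\theta$ converges to $f'(\theta)^2$, boundedly on $J$.

A contribution from $\theta\notin J$ requires $\hat\theta\in\operatorname{supp}f$ and $|\theta-\hat\theta|>1$. Given $x$, the variable $t=\theta-\hat\theta$ has density proportional to $p(\hat\theta+t)\exp(-\nu(e^t-1-t))$. As $p$ is integrable and locally bounded below, this event has probability $O(\sqrt\nu\,e^{-\nu/e})$. This proves (M2).

If $k/\nu\to t>0$, then $(1-a/\nu)^k-e^{-ta}\to0$ uniformly in $a\in[0,\nu]$. Hence $P_N^k\to e^{-t\mathcal A}$ strongly.

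\paragraph{Total variation.}
Let $k/\nu\to t>0$ and $|f|\le1$. Applying \eqref{grad} to $P_N^{k-1}f$ gives
\[
\int\frac{|(P_N^kf)'|^2}{I_N}\pi_N\le\sup_{0\le\rho\le1}\rho^{2k-1}(1-\rho)\le\frac1{2k}.
\]
By \eqref{Ilim} and the Cauchy--Schwarz inequality, on each compact interval and for large $N$,
\begin{equation}\label{holder}
\|P_N^k(\theta_1,\cdot)-P_N^k(\theta_2,\cdot)\|_{\TV}\le c|\theta_1-\theta_2|^{1/2}.
\end{equation}
Let $\mu$ be the uniform density on a short interval. By reversibility, $\mu P_N^k$ has Lebesgue density $\sqrt{\pi_N}\cdot\sqrt{\pi_N}P_N^k(\mu/\pi_N)$. Both factors converge in $L^2(\R)$, so $\mu P_N^k\to\mu Q_t$ in total variation. Now shrink the interval, using \eqref{holder} and the total variation continuity of $\theta\mapsto Q_t(\theta,\cdot)$. We obtain
\begin{equation}\label{tv}
\|P_N^k(\theta,\cdot)-Q_t(\theta,\cdot)\|_{\TV}\to0\quad\text{locally uniformly in }\theta .
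\end{equation}
The Markov property extends this to finite-dimensional distributions.

The function $t\mapsto\|Q_t(\theta_0,\cdot)-\pi\|_{\TV}$ is continuous and tends to $1$ at $0$. It tends to $0$ at infinity, since the kernel of $\mathcal A$ consists of constants. It is strictly decreasing while positive, since $Q_t$ has a positive density. The corresponding distance for CA is nonincreasing in $k$, so \eqref{tv} implies ii).

\paragraph{Tightness.}
Given $\theta_1$ and $\eps>0$, choose $f\in C_c^1$ equal to $1$ on $[\theta_1,\theta_1+\eps]$ and to $0$ on $[\theta_1+2\eps,\infty)$. Monotonicity of $P_N$ gives
\[
\pi_N([\theta_1,\theta_1+\eps])\,\PP_{\theta_1}(\theta^{(k)}\ge\theta_1+2\eps)
\le\E_{\pi_N}\big(f(\theta^{(k)})-f(\theta^{(0)})\big)^2\le2k\En_N(f)\le\frac{ck}\nu .
\]
Downward moves are treated in the same way. Taking $\theta_1$ in a finite grid and using monotonicity again, we get for all compact $J$ and $\eps>0$
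\begin{equation}\label{small}
\lim_{\eta\to0}\limsup_{N\to\infty}\sup_{\theta\in J,\ k\le\eta\nu}\PP_\theta(|\theta^{(k)}-\theta|>\eps)=0 .
\end{equation}
Fix $t$ and $A>|\theta_0|$. By \eqref{small} and monotonicity there is $\eta\in(0,1)$ such that, for large $N$, $\PP_\theta(|\theta^{(k)}|>A)\ge1/2$ whenever $|\theta|\ge A+1$ and $k\le2\eta\nu$. By the strong Markov property,
\[
\PP\Big(\max_{k\le\nu t}|\theta^{(k)}|>A+1\Big)
\le2\,\PP\Big(\max_{i:\,i\eta\le t+1}|\theta^{(\lfloor\nu i\eta\rfloor)}|>A\Big).
\]
The upper limit of the right hand side is at most $2\PP(\sup_{s\le t+1}|\Theta_s|\ge A)$, which vanishes as $A\to\infty$. This is compact containment. Together with \eqref{small}, it shows that increments over vanishing time intervals after bounded stopping times tend to zero in probability. Aldous' criterion \cite[Theorem 16.10]{Bil} gives tightness and completes i).

\paragraph{Asymptotic variance.}
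The spectral theorem gives
\[
\frac{\sigma_N^2(f)+\Var_{\pi_N}f}N=\int_0^\infty\langle\bar f,e^{-t\mathcal A_N}\bar f\rangle\,dt .
\]
The integrands are nonnegative and converge pointwise. If $T_N=O(N)$, they are dominated by $ce^{-t/c}$. With $f_0=f-\int f\pi$, the integral of their limit is
\[
\langle f_0,\mathcal A^{-1}f_0\rangle_{L^2(\pi)}
=\sup_{g:\,g'\in C_c}\int(2f_0g-g'^2)\pi
=\sup_{g:\,g'\in C_c}\int(-2Fg'-g'^2\pi)=\int\frac{F^2}\pi .
\]
Fatou's lemma and dominated convergence give iii). \qed

\subsection{Proof of Proposition \ref{prop:diag}}

By the Cameron--Martin theorem we may take the $z_j$ to be independent standard normal variables. Then $\sum_js_j(1+z_j^2)<\infty$ almost surely, so $V_N'$ converges locally uniformly by \eqref{Vlin}. We claim that, almost surely, for every $A>0$ there are $\theta_A$ and $N_A$ with
\begin{equation}\label{tails}
\operatorname{sign}(\theta)V_N'(\theta)\ge A\qquad(|\theta|\ge\theta_A,\ N\ge N_A).
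\end{equation}
For $\theta>0$ this follows from $V_N'\ge\beta_0\delta-\alpha_0-\sum_js_j/(2\delta)$. For $\theta<0$ write
\[
2V_N'=2\beta_0\delta-2\alpha_0-d_N+\sum_{j\le N}(z_j^2-1)(w_j-w_j^2).
\]

Consider all sets $S=\{j\le N:s_j>s\}$, as $N$ and $s$ vary. By \eqref{decay}, such a set of size $k\ge1$ lies in $[1,ck]$. It is determined by its largest element and by an element minimizing $s_j$, so there are $O(k^2)$ of them. Chernoff's bound and the Borel--Cantelli lemma give, for each $\eta>0$, an almost surely finite $c_\eta$ such that $|\sum_{j\in S}(z_j^2-1)|\le\eta|S|+c_\eta$ for all these sets. The level sets of $(w_j)_{j\le N}$ and $(w_j^2)_{j\le N}$ have this form. Integrating over levels bounds the last sum in the display by $2\eta\sum_{j\le N}w_j+2c_\eta$.

Let $\delta\le s_1$, and let $i\ge2$ be the first index with $s_i<\delta$. Then $w_j\ge1/2$ for $j<i$ and $w_j\le c(i/j)^\gamma$ for $j\ge i$. So $\sum_{j\le N}w_j\lesssim\min\{N,i\}\lesssim d_N$. For small $\eta$ we conclude that $2V_N'\le c-d_N/2$, with a random $c$ independent of $N$ and $\theta$. Since $d_N(\theta)\to\infty$ as $N\to\infty$ and $\theta\to-\infty$ jointly, \eqref{tails} follows. It gives uniform exponential tails, and hence Assumption \ref{ass:con}.

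By Lemma \ref{lem:dual},
\[
\frac1{\kappa_N}=\inf\Big\{\int\frac{F'^2}{\pi_N}:F\in C_c^1,\ \int\frac{F^2}{\pi_N}=1\Big\}.
\]
Fixed test functions give $\limsup1/\kappa_N\le1/\kappa(\pi)$. Conversely, let $F_N$ be near-minimizers. By \eqref{tails} and integration by parts,
\[
A\int_{\theta_A}^\infty F_N^2e^{V_N}\le\int_{\theta_A}^\infty F_N^2V_N'e^{V_N}
\le-2\int_{\theta_A}^\infty F_NF_N'e^{V_N}\le c,
\]
with $c$ independent of $A$, and likewise on the left. The $F_N$ are bounded in $H^1_{\rm loc}$. A subsequence therefore converges locally uniformly to some $F$ with $\int F^2/\pi=1$ and $\int F'^2/\pi\le\liminf1/\kappa_N$. Cut-off and mollification give $1/\kappa(\pi)\le\int F'^2/\pi$.

Thus $1/\kappa_N\to1/\kappa(\pi)=\int F'^2/\pi$. This is positive, because $\int1/\pi=\infty$ prevents $F$ from being constant. The remaining assertions follow from Theorems \ref{thm:gap} and \ref{thm:diff}. \qed

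\subsection{Proof of Lemma \ref{lem:key}}

i) This is the Cram\'er--Rao argument. Let $h(x)=\E[f(\theta)|x]$. The integral $\int(1+h^2)e^{-\delta|x|^2/2}L_N\,dx$ is finite for almost every $\delta$ and is monotone in $\delta$, so it is finite for all $\delta>0$. We may therefore differentiate under the integral sign. This shows that $\pi_N/p$ and $P_Nf$ are smooth, and that
\[
(P_Nf)'=-\operatorname{Cov}(h,\delta|x|^2/2\mid\theta).
\]
Thus $|(P_Nf)'|^2\le I_N\Var(h|\theta)$. Since $\E\Var(h|\theta)=\langle f,P_Nf\rangle-\|P_Nf\|^2$, we obtain \eqref{grad}. The laws of $|x|^2$ given $\theta$, and of $\theta$ given $|x|^2$, have monotone likelihood ratios and decrease stochastically in the conditioning variable. Their composition therefore preserves nondecreasing functions.

ii) By \eqref{joint}, $(\pi_N/p)(\theta)\propto\delta^\nu\int e^{-\delta|x|^2/2}L_N\,dx$. Take the ratio of the values at $s\delta$ and $\delta$.

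iii) We have $\delta|x\sim\Ga(n,\beta_0+|x|^2/2)$, which gives the law of $G$ and its independence of $x$. Hence
\[
\kappa_N\ge\Var\theta\ge\Var\log G=\sum_{k\ge0}(n+k)^{-2}\ge1/n .
\]
Differentiating $\pi_N\propto\int e^{n\theta-G}L_N\,dx$, and using $\partial_\theta G=G$, gives $V_N'=M-n$ and $M'=M-I_N$. \qed

\subsection{Technical lemmas}\label{ss:tech}

We use Muckenhoupt's bound \cite{Muc}: for a positive continuous density $\pi$ and any $\theta_*\in\R$,
\begin{equation}\label{muck}
\kappa(\pi)\le4\max\Big\{\sup_{t>\theta_*}\int_t^\infty\pi\int_{\theta_*}^t\frac1\pi,\
\sup_{t<\theta_*}\int_{-\infty}^t\pi\int_t^{\theta_*}\frac1\pi\Big\}.
\end{equation}
The next lemma is a form of the standard one-dimensional duality between Neumann and Dirichlet eigenvalue problems.

\begin{lemma}\label{lem:dual}
Let $\pi$ be a positive continuous density, $\omega$ a positive continuous weight, and $A<\infty$. The following are equivalent:
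\begin{enumerate}
\item[a)] $\Var_\pi g\le A\int g'^2\pi/\omega$ for all locally absolutely continuous $g\in L^2(\pi)$;
\item[b)] $\int F^2\omega/\pi\le A\int F'^2/\pi$ for all $F\in C_c^1$.
\end{enumerate}
If $\pi\propto e^{-V}$ with $V\in C^2$, then b) says that $\int\omega\psi^2\le A\mathcal Q_V(\psi)$ for all $\psi\in C_c^1$, where
\begin{equation}\label{Q}
\mathcal Q_V(\psi)=\int\Big(\psi'-\frac{V'}2\psi\Big)^2
=\int\psi'^2+\int\Big(\frac{V'^2}4+\frac{V''}2\Big)\psi^2 .
\end{equation}
\end{lemma}

\begin{proof}
Assume a), and choose $g$ with $g'=-F\omega/\pi$. Since $\int F'=0$,
\[
\Big(\int\frac{F^2\omega}\pi\Big)^2=\Big(\int F'g\Big)^2
\le\Var_\pi g\int\frac{F'^2}\pi\le A\int\frac{F^2\omega}\pi\int\frac{F'^2}\pi ,
\]
which is b). Conversely, b) gives
\[
\Big(\int F'g\Big)^2=\Big(\int Fg'\Big)^2\le A\int\frac{F'^2}\pi\int\frac{g'^2\pi}\omega .
\]
The functions $F'/\pi$ are dense among mean-zero functions in $L^2(\pi)$, so a) follows. For the last assertion substitute $F=\psi\sqrt\pi$ and integrate by parts.
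\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag13} S.~Agapiou. \emph{Aspects of Bayesian inverse problems}. Ph.D. thesis, University of Warwick, 2013.

\bibitem{ABPS} S.~Agapiou, J.~M. Bardsley, O.~Papaspiliopoulos and A.~M. Stuart. Analysis of the Gibbs sampler for hierarchical inverse problems. \emph{SIAM/ASA J. Uncertain. Quantif.}, 2:511--544, 2014. arXiv:1311.1138.

\bibitem{AZ} F.~Ascolani and G.~Zanella. Dimension-free mixing times of Gibbs samplers for Bayesian hierarchical models. arXiv:2304.06993.

\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}. Second edition, Wiley, 1999.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{CCSW} Y.~Chen, S.~Chewi, A.~Salim and A.~Wibisono. Improved analysis for a proximal algorithm for sampling. \emph{Conference on Learning Theory}, 2022.

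\bibitem{FN16} C.~Fox and R.~A. Norton. Fast sampling in a linear-Gaussian inverse problem. \emph{SIAM/ASA J. Uncertain. Quantif.}, 4:1191--1218, 2016.

\bibitem{IM} K.~It\^o and H.~P. McKean. \emph{Diffusion Processes and their Sample Paths}. Springer, 1965.

\bibitem{Kam} K.~Kamatani. Weak consistency of Markov chain Monte Carlo methods. arXiv:1103.5679.

\bibitem{KO} B.~Klartag and O.~Ordentlich. The strong data processing inequality under the heat flow. arXiv:2406.03427.

\bibitem{LWK} J.~S. Liu, W.~H. Wong and A.~Kong. Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes. \emph{Biometrika}, 81:27--40, 1994.

\bibitem{Mos} U.~Mosco. Composite media and asymptotic Dirichlet forms. \emph{J. Funct. Anal.}, 123:368--421, 1994.

\bibitem{Muc} B.~Muckenhoupt. Hardy's inequality with weights. \emph{Studia Math.}, 44:31--38, 1972.

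\bibitem{PRS07} O.~Papaspiliopoulos, G.~O. Roberts and M.~Sk\"old. A general framework for the parametrization of hierarchical models. \emph{Statist. Sci.}, 22:59--73, 2007.

\bibitem{WJLL} H.~Wang, J.~Jiang, J.~Liu and J.~Li. Gradient-free MCMC exploiting low-dimensional Gaussian and nonGaussian posterior structure. arXiv:2611.31792, 2026.

\bibitem{ZBK} G.~Zanella, M.~B\'edard and W.~S. Kendall. A Dirichlet form approach to MCMC optimal scaling. \emph{Stochastic Process. Appl.}, 127:4053--4082, 2017.

\end{thebibliography}
\end{document}
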